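# A short proof of the Poisson law for root separation in random polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelen and Yakir proved that the distances between roots of a Kac polynomial with centered sub-Gaussian coefficients, multiplied by $n^{5/4}$, converge to a Poisson process with intensity $c_*t^3\,dt$. We give a short self-contained proof that needs no Diophantine estimates. With one extra truncation step, it works for every centered law of finite positive variance.

## 1. Introduction

Let $\xi_0,\xi_1,\dots$ be i.i.d. real random variables with mean $0$ and variance $1$, and let $f_n(z)=\sum_{k=0}^n\xi_kz^k$. List the nonzero roots $\alpha_1,\alpha_2,\dots$ with multiplicity (the list is empty if $f_n\equiv0$). Let $\mu_n$ be the counting measure of the numbers $n^{5/4}|\alpha_i-\alpha_j|$, $i<j$. Define $\mu_n^+$ in the same way, using only the roots in the open upper half-plane.

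Let $H(x)=\big(\int_0^1t^{i+j}e^{2xt}\,dt\big)_{0\le i,j\le2}$, and let $D_k(x)>0$ be its leading $k\times k$ minor. Put
$$c_*=\frac18\int_{\mathbb R}\frac{D_3(x)^2}{D_2(x)^3}\,dx. \tag{1}$$

**Theorem 1.** *We have $0<c_*<\infty$, and $\mu_n^+$ converges in distribution, in the vague topology on $[0,\infty)$, to the Poisson process with intensity $c_*t^3\,dt$. For every $s$, with probability tending to one, $\mu_n=2\mu_n^+$ on $[0,s]$.*

The factor $2$ comes from complex conjugation. The limit has no multiple points, so the *set* $\{n^{5/4}|\alpha_i-\alpha_j|:i<j\}$ converges to the same Poisson process. If $\mathbb P(\xi_0=0)=0$, the list contains all $n$ roots.

### Previous results

For sub-Gaussian $\xi_0$ with no atom at $0$, this is the main theorem of Michelen and Yakir [MY1, Theorem 1.1]. They also pass to the upper half-plane to remove the doubling. Their proof uses small-ball estimates at arithmetically "smooth" points, extending work of Konyagin–Schlag [KS] and Cook–Nguyen [CN]. I know of no other proof.

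One ingredient, that a random power series has no multiple zeros away from the origin, received a simplified proof for random signs in [MY2]. Feng and Yao [FY] proved analogous Poisson laws for Gaussian holomorphic sections and for the Gaussian entire function.

### What is new

From [MY1] we keep the division of the disc into three zones, and the use of nets and factorial moments. We use none of its results. The main simplifications are the following.

1. **Only bounded frequencies matter.** A close pair near the unit circle corresponds to a value of $f_n$ of order $1$. At that resolution, upper bounds of the right order need no arithmetic assumption. By dominated convergence, asymptotics are then needed only for almost every tuple of angles, where Weyl's criterion gives them. This replaces the smooth points and the Diophantine analysis of [MY1, §§8–9 and Appendix A].
2. **Two independent halves.** One half of the coefficients controls the local size of $f_n$, and the other supplies anti-concentration. This replaces the exponentially tilted Esseen inequality and the Salem–Zygmund bounds.
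3. **Resampling one coefficient** excludes multiple zeros of the power series in two paragraphs. This replaces [MY1, §2].
4. **Each pair is counted once, at its midpoint.** There is no need to match two net points or to treat cell boundaries separately.

Sections 2–6 assume that $\xi_0$ has all moments, which already covers [MY1, Theorem 1.1]. Section 7 gives the extension to finite variance, which is also new.

### Notation and standard tools

Fix $s\ge1$. A *close pair* consists of two entries of the list of roots at distance at most $sn^{-5/4}$. Put
$$\delta=n^{-1/4},\qquad \varepsilon=1/\log n,\qquad \varphi(t)=\mathbb Ee^{it\xi_0}.$$
Zeros are counted with multiplicity, and $\mathbb D(w,r)$ is a closed disc. On $\mathbb C^N$ we use the real pairing $\langle\eta,v\rangle=\operatorname{Re}\sum_j\eta_jv_j$. Constants, including those in $\lesssim$, may depend on $s$, on the law of $\xi_0$ and on the length $m$ of a tuple.

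We use three classical facts.

**(E) Esseen's inequality** [E]. For a random vector $X\in\mathbb R^N$ and $r>0$,
$$Q(X,r):=\sup_x\mathbb P(|X-x|\le r)\le C_Nr^N\int_{|\eta|\le1/r}\big|\mathbb Ee^{i\langle\eta,X\rangle}\big|\,d\eta .$$

**(R) Rosenthal's inequality** [R]. For independent $X_k$ and $p\ge2$,
$$\mathbb E\Big|\sum X_k\Big|^p\le C_p\Big[\Big(\sum|\mathbb EX_k|\Big)^p+\Big(\sum\mathbb E|X_k|^2\Big)^{p/2}+\sum\mathbb E|X_k|^p\Big].$$

**(K) Kallenberg's criterion** [K, Chapter 16]. Point processes on $[0,\infty)$ converge in distribution to a Poisson process with non-atomic intensity $\lambda$ if their counts in each finite union $U$ of bounded intervals converge in distribution to $\mathrm{Poisson}(\lambda(U))$.

## 2. No multiple zeros inside the disc

**Lemma 2.** *Almost surely $f_\infty(z)=\sum_{k\ge0}\xi_kz^k$ has no multiple zero in $0<|z|<1$.*

*Proof.* Fix $r<1$ and $A>0$, and let $g\not\equiv0$ be holomorphic in the unit disc. We claim that for all large $k$, none of the functions $g(z)+az^k$ with $0<|a|\le A$ has a multiple zero in $0<|z|\le r$. Such a zero $z_k$ would satisfy
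$$0<|g(z_k)|\le Ar^k,\qquad z_kg'(z_k)/g(z_k)=k .$$
If this happens for infinitely many $k$, pass to a subsequence with $z_k\to\beta$. Then $\beta$ is a pole of $zg'/g$. That pole is simple, so $|z_k-\beta|\asymp1/k$. Hence $|g(z_k)|\asymp k^{-l}$, where $l$ is the order of $g$ at $\beta$. This contradicts $|g(z_k)|\le Ar^k$.

Let $E$ be the event that $f_\infty$ has a multiple zero in $0<|z|\le r$. Take an independent copy $(\xi_k')$ of the coefficients. Choose $A$ so that the events $B_k=\{0<|\xi_k-\xi_k'|\le A\}$ have probability $p>0$. Exchanging $\xi_k$ and $\xi_k'$ preserves the joint law and the event $B_k$, and replaces $f_\infty$ by $f_\infty+(\xi_k'-\xi_k)z^k$. The claim and bounded convergence therefore give $\mathbb P(E\cap B_k)\to0$. On the other hand, the variables $\mathbf 1_{B_k}-p$ are bounded and orthogonal, so Bessel's inequality gives $\mathbb P(E\cap B_k)\to p\,\mathbb P(E)$. Thus $\mathbb P(E)=0$. ∎

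If $l$ is the order of $f_\infty$ at $0$, then $z^{-l}f_n\to z^{-l}f_\infty$ locally uniformly, and the limit has only simple zeros. Hurwitz's theorem gives, for each fixed $r<1$,
$$\mathbb P(\text{some close pair has a member in }|z|\le r)\to0. \tag{2}$$

## 3. Upper bounds

For a large integer $d\le n$ put
$$F(w)=d^{-1/2}f_n(e^{w/d}).$$
We consider points $w$ in one of two settings:

- *Edge:* $d=n$ and $|\operatorname{Re}w|\le K$. Here, and only here, constants may depend on $K$.
- *Interior:* $n/d$ is larger than a suitable constant, and $-4\le\operatorname{Re}w\le-2$.

In both settings,
$$|e^{ku/d}|\lesssim e^{-k/d}\qquad(|u-w|\le1,\ 0\le k\le n). \tag{3}$$

For a tuple $\mathbf w=(w_1,\dots,w_m)$, or a single point, define
$$M=\max_j\int_0^1|F(w_j+e^{2\pi it})|\,dt,$$
$$\mathcal S(\mathbf w;a,b)=\big\{|F(w_j)|\le aM\text{ and }|F'(w_j)|\le bM\text{ for all }j\big\}.$$
Cauchy's formula gives $|F^{(l)}(w_j)|\le l!\,M$. Note also that $\bigcap_j\mathcal S(w_j;a,b)\subset\mathcal S(\mathbf w;a,b)$.

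**Lemma 3.** *Let $\rho\le\rho'\le1/2$. If $F$ has two zeros in $\mathbb D(w,\rho)$, then $\mathcal S(w;8\rho^2,32\rho)$ holds. If it has a third zero in $\mathbb D(w,\rho')$, then $\mathcal S(w;8\rho^2,32\rho\rho')$ holds.*

*Proof.* Write $F(u)=G(u)\prod_j(u-u_j)$, with the product over these two or three zeros. The mean of $|G|$ on $|u-w|=1$ is at most $8M$, so $|G(w)|,|G'(w)|\le8M$. Now use the product rule. ∎

For $0<\gamma\le1$, call $\mathbf w$ *$\gamma$-separated* if
$$\tfrac12\le\operatorname{Im}w_j\le\pi d-\tfrac12\ \text{ for all }j,\qquad |w_i-w_j|\ge\gamma\ \text{ for }i\ne j.$$
Put
$$v_k=\big(e^{kw_j/d},\ \tfrac kd\,e^{kw_j/d}\big)_{j\le m}\in\mathbb C^{2m},\qquad V=\sum_{k=0}^n\xi_kv_k=\sqrt d\,\big(F(w_j),F'(w_j)\big)_{j\le m}.$$
A *block* is a set of $\lfloor d/2\rfloor$ consecutive integers in $[0,d)$. The next proof uses the twisted differences of [CN], which also appear in [MY1].

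**Lemma 4.** *If $\mathbf w$ is $\gamma$-separated and $B$ is a block, then*
$$\sum_{k\in B}\langle\eta,v_k\rangle^2\gtrsim\gamma^{16m}d\,|\eta|^2\qquad(\eta\in\mathbb C^{2m}).$$

*Proof.* Set $w_{m+j}=\overline{w_j}$. Then
$$\psi(k):=2\langle\eta,v_k\rangle=\sum_{j=1}^{2m}(p_j+q_jk/d)\,e^{kw_j/d},$$
where the $p_j,q_j$ are the coordinates of $\eta$ and their conjugates. We may assume $|(p_1,q_1)|\gtrsim|\eta|$.

For $j\ne1$, choose $\omega\equiv w_1-w_j\pmod{2\pi id}$ with $|\operatorname{Im}\omega|\le\pi d$. Separation gives $|\omega|\ge\gamma$. Let $L_j\ge1$ be the largest integer $L\le d/(16m)$ with $|\operatorname{Im}(L\omega/d)|\le\pi$. Either $L_j=\lfloor d/(16m)\rfloor$ or $|\operatorname{Im}(L_j\omega/d)|\ge\pi/2$. In both cases $|L_j\omega/d|\gtrsim\gamma$. Since $|e^z-1|\gtrsim|z|$ on bounded subsets of $|\operatorname{Im}z|\le\pi$, we get
$$\lambda_j:=e^{L_jw_1/d}-e^{L_jw_j/d},\qquad|\lambda_j|\gtrsim\gamma .$$

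Let $\Delta_j\psi(k)=\psi(k+L_j)-e^{L_jw_j/d}\psi(k)$. These operators commute, and $\Delta_j^2$ annihilates the $j$th term of $\psi$. On the coefficients of the first term, $\Delta_j$ acts by a triangular matrix with bounded entries and diagonal $(\lambda_j,\lambda_j)$. Its inverse has norm $O(\gamma^{-2})$. Hence
$$\Big(\prod_{j\ne1}\Delta_j^2\Big)\psi(k)=(p+qk/d)\,e^{kw_1/d},\qquad|(p,q)|\gtrsim\gamma^{8m}|\eta|.$$
The total shift is at most $d/4$. So for at least $d/5$ consecutive $k$, the left side involves only values of $\psi$ on $B$. Sum the squared moduli over these $k$. The left side gives $O(\sum_B\psi^2)$, and the right side gives at least $cd\,|(p,q)|^2$. ∎

**Lemma 5.**

1. *If $\mathbf w$ is $\gamma$-separated and $a,b\ge d^{-1/2}$, then*
$$\mathbb E\big[(1+M)\mathbf 1_{\mathcal S(\mathbf w;a,b)}\big]\lesssim\gamma^{-C}(ab)^{2m}.$$
2. *If $\operatorname{Im}w$ is within $1$ of $0$ or $\pi d$, and $a,b\ge d^{-1/2}$, then $\mathbb P(\mathcal S(w;a,b))\lesssim ab$.*
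3. *In the interior setting, let $\kappa=\max\{(d/n)^3,1/d\}$. If $1\le\operatorname{Im}w\le\pi d-1$ and $a,b\ge\kappa d^{-1/2}$, then $\mathbb P(\mathcal S(w;a,b))\lesssim(ab)^2$.*

*Proof.* Give the index $k$ the colour $\sigma\in\{0,1\}$ equal to the parity of $\lfloor2k/d\rfloor$. This colouring has period $d$, and each colour contains a block. Define $V_\sigma$ and $M_\sigma$ using only the coefficients of colour $\sigma$. Jensen's inequality, (R) and (3) give
$$\mathbb EM_\sigma^p\le C_p\qquad(p\ge2). \tag{4}$$
This is our only use of moments beyond the second.

We have $\mathcal S=\{V\in M\Pi\}$, where $\Pi$ is the polydisc with radii $(a\sqrt d,b\sqrt d)$ repeated $m$ times. Put
$$q=\max_\sigma\sup_x\mathbb P(V_\sigma\in x+\Pi).$$
Observe that $M\le2\max(M_0,M_1)$, and that $2M_\sigma\Pi$ is covered by $O((1+M_\sigma)^{4m})$ translates of $\Pi$. Conditioning on colour $\sigma$ and using the randomness of the other colour, we obtain
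$$\mathbb E[(1+M)\mathbf 1_{\mathcal S}]\le\sum_\sigma\mathbb E\big[(1+2M_\sigma)\mathbf 1_{\{V\in2M_\sigma\Pi\}}\big]\lesssim q\sum_\sigma\mathbb E(1+M_\sigma)^{4m+1}\lesssim q. \tag{5}$$
It remains to bound $q$.

*Part 1.* The $v_k$ are bounded, and $|\varphi(t)|\le e^{-t^2/4}$ near $0$. By Lemma 4, there is $c_0\in(0,1)$ such that for every block $B$,
$$\prod_{k\in B}|\varphi(\langle\eta,v_k\rangle)|\le\exp(-c\gamma^{16m}d|\eta|^2)\qquad(|\eta|\le c_0). \tag{6}$$
By (E), $Q(V_\sigma,1/c_0)\lesssim\gamma^{-C}d^{-2m}$. The polydisc $\Pi$ is covered by $O((abd)^{2m})$ unit balls, so $q\lesssim\gamma^{-C}(ab)^{2m}$.

*Part 2.* Apply (5) with the real parts of $V$ and $\Pi$, in $\mathbb R^2$. For $\eta\in\mathbb R^2$,
$$\langle\eta,v_k\rangle=(\eta_1+\eta_2k/d)\,e^{k\operatorname{Re}w/d}\cos(k\operatorname{Im}w/d).$$
For $k<d$ the cosine has modulus at least $\cos1$. So (6) holds for real $\eta$, with $\gamma=1$. Now (E) gives $Q(\operatorname{Re}V_\sigma,1)\lesssim1/d$, and covering gives $q\lesssim ab$.

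*Part 3.* Here we use the decay of $v_k$ to handle larger frequencies, as is done for real points in [D, §3]. We have
$$\langle\eta,v_{k+d}\rangle=\langle A\eta,v_k\rangle,\qquad A(\eta_1,\eta_2)=e^w(\eta_1+\eta_2,\eta_2),$$
with $\|A\|\le e^{-1}$ and $\|A^{-1}\|\le2e^4$.

Given $c_0<|\eta|\le1/\kappa$, let $j$ be the least positive integer with $|A^j\eta|\le c_0$. Then $|A^j\eta|\gtrsim1$, and $j\le C+3\log(n/d)\le n/d-1$. If $B$ is a block of colour $\sigma$, then $B+jd$ lies in $[0,n]$ and has the same colour. Applying (6) to $A^j\eta$ gives $|\mathbb Ee^{i\langle\eta,V_\sigma\rangle}|\le e^{-cd}$. Together with (6) and (E), this yields
$$Q(V_\sigma,\kappa)\lesssim\kappa^4\big(d^{-2}+\kappa^{-4}e^{-cd}\big)\lesssim\kappa^4d^{-2}.$$
Finally, $\Pi$ is covered by $O((abd)^2\kappa^{-4})$ balls of radius $\kappa$. ∎

## 4. Where close pairs lie

Take $d=n$ in the definition of $F$. Let $\mathcal E_K$ be the event that every member $\alpha$ of a close pair with $\operatorname{Im}\alpha\ge0$ has the form $e^{u/n}$, where
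$$|\operatorname{Re}u|\le K,\qquad1\le\operatorname{Im}u\le\pi n-1,\qquad F\text{ has exactly two zeros in }\mathbb D(u,2\varepsilon).$$

**Proposition 6.** *For large $K$, $\limsup_n\mathbb P(\mathcal E_K^c)\le CK^{-5}$, with $C$ independent of $K$.*

*Proof.* Work at a scale $d$, in either setting. Suppose that $e^{u/d}$ belongs to a close pair. By conjugation we may assume $0\le\operatorname{Im}u\le\pi d$. Its partner is $e^{u'/d}$ with $|u-u'|\le2sdn^{-5/4}$.

Let $2sdn^{-5/4}\le\rho\le1/4$, and take a $\rho$-net of a rectangle containing $u$. By Lemma 3, $\mathcal S(w;C\rho^2,C\rho)$ holds at some net point $w$. We use three union bounds.

*(a) Near the real axis, in either setting.* For $\operatorname{Im}u\in[0,1]\cup[\pi d-1,\pi d]$, take $\rho=2sd^{-1/4}$. By Lemma 5(2), such a $u$ exists with probability $O(\rho^{-2}\rho^3)=O(d^{-1/4})$.

*(b) Away from the axis, interior setting.* For $\operatorname{Im}u\in[1,\pi d-1]$, take $\rho=2s\max\{dn^{-5/4},d^{-1/2}\}$. Then $\rho^2\ge\kappa d^{-1/2}$. By Lemma 5(3), such a $u$ exists with probability
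$$O(d\rho^{-2}\rho^6)=O\big((d/n)^5+1/d\big).$$

*(c) A third zero, edge setting.* Suppose that $\operatorname{Im}u\in[1,\pi n-1]$ and that $\mathbb D(u,2\varepsilon)$ contains a third zero. Take $\rho=2s\delta$. Lemma 3 now gives $\mathcal S(w;C\delta^2,C\delta\varepsilon)$ at one of $O(n\delta^{-2})=O(\delta^{-6})$ net points. By Lemma 5(1), this has probability $O(\varepsilon^2)$.

Sum (a) and (b) over the powers of two $d$ between a large power of two $d_0$ and $4n/K$. The probability that a close pair has a member in $e^{-4/d_0}\le|z|\le e^{-K/n}$ is then $O(d_0^{-1/4}+K^{-5})$. The disc $|z|\le e^{-4/d_0}$ is handled by (2).

The same bound holds for $|z|\ge e^{K/n}$. Indeed, $z^nf_n(1/z)$ has the same law as $f_n$, and inversion decreases distances outside the unit disc.

In the remaining annulus, (a) and (c) contribute $o(1)$. Let $n\to\infty$ and then $d_0\to\infty$. ∎

On $\mathcal E_K$, no close pair meets or straddles the real axis. This proves the assertion $\mu_n=2\mu_n^+$ in Theorem 1.

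## 5. A local limit theorem at generic angles

From now on $d=n$. Call a sequence of tuples $\mathbf w=\mathbf w(n)$ *generic* if
$$\operatorname{Re}w_j\to x_j,\qquad\operatorname{Im}w_j/n\to\theta_j\in(0,\pi),$$
where $\pi,\theta_1,\dots,\theta_m$ are linearly independent over $\mathbb Q$. Such tuples are $1$-separated for large $n$. Define
$$J=(J_1,\dots,J_m),\qquad J_j=\big(\delta^{-2}F(w_j),\ \delta^{-1}F'(w_j),\ F''(w_j)\big).$$
Let $\nu_x$ be the measure on $\mathbb C^3$ whose density at $y=(y_0,y_1,y_2)$ is
$$\pi^{-3}D_3(x)^{-1}\exp\big(-|y_2|^2D_2(x)/D_3(x)\big).$$
This is the value at $(0,0,y_2)$ of the density of a circular complex Gaussian vector with covariance $H(x)$.

The next lemma is a local limit theorem of Stone's type [S]. We prove it with band-limited test functions, as in [B, Chapter 10].

**Lemma 7.** *For generic $\mathbf w$, the measures $\delta^{-6m}\,\mathbb P(J\in\cdot)$ converge vaguely to $\nu=\nu_{x_1}\otimes\dots\otimes\nu_{x_m}$.*

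*Proof.* In this proof, extend $v_k$ to include second derivatives:
$$v_k=\big((k/n)^le^{kw_j/n}\big)_{j\le m,\ 0\le l\le2}.$$
Let $S_n=n^{-1/2}\sum_k\xi_kv_k$, with characteristic function $\chi_n$. Then $J=\Lambda S_n$, where $\Lambda$ is diagonal, has norm $\sqrt n$, and has real determinant $\delta^{-6m}$.

*Equidistribution.* For each nonzero $h\in\mathbb Z^m$, the geometric sums $\sum_k\exp(ik\sum_jh_j\operatorname{Im}w_j/n)$ over intervals of $k$ are bounded, uniformly for large $n$. By Weyl's criterion, the empirical distribution of the $v_k$ converges to the law of
$$v=\big(\tau^le^{x_j\tau}\omega_j\big)_{j,l}.$$
Here $\tau$ is uniform on $[0,1]$, the $\omega_j$ are uniform on the unit circle, and all are independent.

For $\eta\ne0$, the variable $\langle\eta,v\rangle$ has no atoms. Indeed, for almost every $\tau$, some $\omega_j$ appears in it with a nonzero coefficient.

Since $\log\varphi(t)=-t^2/2+o(t^2)$, we get
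$$\chi_n(t)\to\chi(t):=\exp\big(-\tfrac12\mathbb E\langle t,v\rangle^2\big).$$
This is the characteristic function of a vector $S$ made of independent circular Gaussians with covariances $H(x_j)$. Let $p$ be its density.

*Domination.* For each $R$ there is $c_R>0$ such that, for large $n$,
$$|\chi_n(t)|\le e^{-c_R|t|^2}\qquad(|t|\le R\sqrt n). \tag{7}$$
To see this, write $t=\sqrt n\,\eta$. For $|\eta|$ at most a small constant $c_0$, use
$$|\chi_n(t)|\le\exp\Big(-\tfrac14\sum_k\langle\eta,v_k\rangle^2\Big)$$
and the positive definiteness of $\mathbb E\langle\eta,v\rangle^2$. For $c_0\le|\eta|\le R$, equicontinuity gives
$$\frac1n\sum_k\big(1-|\varphi(\langle\eta,v_k\rangle)|\big)\to\mathbb E\big(1-|\varphi(\langle\eta,v\rangle)|\big)$$
uniformly in $\eta$. The limit is continuous. It is positive, because $\{|\varphi|=1\}$ is countable and $\langle\eta,v\rangle$ has no atoms. So $|\chi_n(t)|\le e^{-cn}$ in this range, which proves (7).

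*Inversion.* Let $\Phi(y)=\int\Psi(\eta)e^{i\langle\eta,y\rangle}d\eta$ be integrable, with $\Psi$ continuous and supported in $|\eta|\le R$. Substituting $t=\Lambda\eta$, and using (7) and dominated convergence,
$$\delta^{-6m}\big|\mathbb E\Phi(\Lambda S_n)-\mathbb E\Phi(\Lambda S)\big|\le\|\Psi\|_\infty\int_{|t|\le R\sqrt n}|\chi_n-\chi|\,dt\to0.$$
Also
$$\delta^{-6m}\mathbb E\Phi(\Lambda S)=\int\Phi(y)\,p(\Lambda^{-1}y)\,dy\to\int\Phi\,d\nu.$$

Apply this to $\Phi(y)=e^{i\langle\eta,y\rangle}W(y/L)$, where $W(y)=\prod_r(\sin y_r/y_r)^2$, the product being over the real coordinates. By Lévy's continuity theorem, our measures converge weakly after multiplication by $W(\cdot/L)$. This weight is positive on $|y|\le L$, and $L$ is arbitrary, so vague convergence follows. ∎

## 6. The Poisson limit

Fix a large $K$ and a finite union of intervals $U\subset[0,s]$. Let $\square=[0,1)+i[0,1)$ and
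$$\mathcal W=\big\{w\in\delta(\mathbb Z+i\mathbb Z):\ |\operatorname{Re}w|\le K,\ \tfrac12\le\operatorname{Im}w\le\pi n-\tfrac12\big\}.$$
For $w\in\mathcal W$, let $A_w$ be the event that $F$ has exactly two zeros $u,u'$ in $\mathbb D(w,\varepsilon)$, and that they satisfy
$$\tfrac12(u+u')\in w+\delta\,\square,\qquad n^{5/4}|e^{u/n}-e^{u'/n}|\in U.$$
For such zeros,
$$n^{5/4}|e^{u/n}-e^{u'/n}|=(1+O(1/n))\,|u-u'|/\delta, \tag{8}$$
so both lie within $O(\delta)$ of $w$. Put $N=\sum_{w\in\mathcal W}\mathbf 1_{A_w}$. Assigning each pair to the cell containing its midpoint shows that
$$\mu_n^+(U)=N\quad\text{on }\mathcal E_{K-1}. \tag{9}$$

### The corresponding event for quadratics

Let $\mathcal Q$ be the set of $y\in\mathbb C^3$ with $y_2\ne0$ for which the roots $\zeta_1,\zeta_2$ of
$$P_y(\zeta)=y_0+y_1\zeta+\tfrac12y_2\zeta^2$$
have midpoint in $\square$ and distance in $U$.

For fixed $y_2$, the map
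$$(\zeta_1,\zeta_2)\mapsto(y_0,y_1)=\tfrac12y_2\,(\zeta_1\zeta_2,\,-\zeta_1-\zeta_2)$$
is two-to-one off the diagonal, with real Jacobian $|y_2/2|^4|\zeta_1-\zeta_2|^2$. Passing to midpoint and difference shows that the section of $\mathcal Q$ at $y_2$ has volume $\frac\pi{16}|y_2|^4\int_Ut^3\,dt$. Since $\int_{\mathbb C}|z|^4e^{-|z|^2/b}\,dz=2\pi b^3$,
$$\nu_x(\mathcal Q)=\frac{D_3(x)^2}{8\pi D_2(x)^3}\int_Ut^3\,dt. \tag{10}$$

Let $Z$ be the set of $y$ for which $y_2=0$, or the midpoint lies in $\partial\square$, or the distance lies in $\partial U\cup\{0\}$. It is closed and contains $\partial\mathcal Q$. The same change of variables shows that it has Lebesgue measure zero.

**Lemma 8.** *For generic $\mathbf w\in\mathcal W^m$,*
$$\delta^{-6m}\,\mathbb P\Big(\bigcap_jA_{w_j}\Big)\to\prod_j\nu_{x_j}(\mathcal Q).$$

*Proof.* Put $\mathcal A=\bigcap_jA_{w_j}$ and $\mathcal A'=\{J\in\mathcal Q^m\}$. Both are contained in $\mathcal S=\mathcal S(\mathbf w;C\delta^2,C\delta)$. For $\mathcal A$ this is Lemma 3. For $\mathcal A'$ it holds because $|y_0|,|y_1|\lesssim|y_2|$ on $\mathcal Q$, and $|F''(w_j)|\le2M$.

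On $\mathcal S$ we have $|J|\le C_1M$. By Lemma 5(1),
$$\mathbb P(\mathcal S,\ M>T)\lesssim\delta^{6m}/T. \tag{11}$$
Apply Lemma 7 to the bounded set $\mathcal Q^m\cap\{|y|\le C_1T\}$, whose boundary is null. Bound the rest of $\mathcal A'$ by (11), and let $T\to\infty$. This gives $\delta^{-6m}\mathbb P(\mathcal A')\to\nu(\mathcal Q^m)$.

It remains to compare $\mathcal A$ with $\mathcal A'$. Fix $T,r>0$. Suppose that $\mathcal S$ holds, that $M\le T$, and that every $J_j$ is at distance at least $r$ from $Z$. By compactness, the roots $\zeta_1,\zeta_2$ of $P_{J_j}$ are bounded, their midpoint is bounded away from $\partial\square$, and their distance is bounded away from $\partial U\cup\{0\}$. The leading coefficient has modulus at least $r/2$. Taylor expansion gives
$$\delta^{-2}F(w_j+\delta\zeta)=P_{J_j}(\zeta)+O(T\delta|\zeta|^3)\qquad(|\zeta|\le\varepsilon/\delta).$$

For large $n$, Rouché's theorem applies on the circle $|\zeta|=\varepsilon/\delta$, where the relative error is $O_{T,r}(\varepsilon)$. It also applies on the circles of radius $\sqrt\delta$ about $\zeta_1$ and $\zeta_2$, where the relative error is $O_{T,r}(\sqrt\delta)$. So $F$ has exactly two zeros in $\mathbb D(w_j,\varepsilon)$, and they lie within $\delta^{3/2}$ of $w_j+\delta\zeta_1$ and $w_j+\delta\zeta_2$. By (8), $A_{w_j}$ holds if and only if $J_j\in\mathcal Q$.

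Therefore (11) and Lemma 7, applied to a compact set, give
$$\limsup_n\delta^{-6m}\mathbb P(\mathcal A\triangle\mathcal A')\le\frac CT+\nu\Big\{\mathbf y\in(\mathbb C^3)^m:\ |\mathbf y|\le C_1T,\ \min_j\operatorname{dist}(\mathbf y_j,Z)\le r\Big\}.$$
Let $r\to0$ and then $T\to\infty$. ∎

### Proof of Theorem 1 when all moments are finite

The $m$th factorial moment of $N$ is the sum of $\mathbb P(\bigcap_jA_{w_j})$ over tuples of distinct points of $\mathcal W$. By Lemmas 3 and 5(1), a $\gamma$-separated tuple contributes $O(\gamma^{-C}\delta^{6m})$. We split the tuples into three classes.

*Tuples that are not $\varepsilon/2$-separated.* These contribute nothing. If $0<|w-w'|<\varepsilon/2$ and both $A_w$ and $A_{w'}$ hold, then the two zeros of $A_w$ lie in $\mathbb D(w',\varepsilon)$, so they are also the zeros of $A_{w'}$. Their midpoint cannot lie in two cells.

*Tuples that are $\varepsilon/2$-separated but not $1$-separated.* There are $O(\delta^{-6m}/n)$ of these. They contribute $O(\varepsilon^{-C}/n)=o(1)$.

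*Tuples that are $1$-separated.* To $(x,\theta)\in[-K-1,K+1]\times[0,\pi]$ assign the lattice point $w$ with $x+in\theta\in w+\delta\,\square$. Each $w\in\mathcal W$ comes from a rectangle of area $\delta^2/n=\delta^6$. The sum is therefore the integral of the step function equal to $\delta^{-6m}\mathbb P(\bigcap_jA_{w_j})$ on $1$-separated tuples from $\mathcal W$, and to $0$ otherwise.

These step functions are uniformly bounded. Almost every $(x_j,\theta_j)_{j\le m}$ produces a generic sequence. So by Lemma 8 they converge almost everywhere to $\prod_j\mathbf 1_{\{|x_j|\le K\}}\nu_{x_j}(\mathcal Q)$. Dominated convergence and (10) give
$$\mathbb E[N(N-1)\cdots(N-m+1)]\to\lambda_K^m,\qquad\lambda_K=\frac18\int_{-K}^K\frac{D_3^2}{D_2^3}\,dx\int_Ut^3\,dt.$$
Hence $N$ converges in distribution to $\mathrm{Poisson}(\lambda_K)$.

To see that $c_*$ is finite, use Heine's formula for Hankel determinants:
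$$D_k(x)=\frac1{k!}\int_{[0,1]^k}\prod_{i<j}(t_i-t_j)^2\,e^{2x\sum_jt_j}\,dt.$$
Reflecting $t_j\mapsto1-t_j$ gives $D_k(x)=e^{2kx}D_k(-x)$. Rescaling gives $D_k(-x)\asymp x^{-k^2}$ as $x\to+\infty$. So the integrand in (1) is positive, continuous, even, and of order $|x|^{-6}$ at infinity.

Now let $K\to\infty$. By (9) and Proposition 6, $\mu_n^+(U)$ converges in distribution to $\mathrm{Poisson}(c_*\int_Ut^3\,dt)$. Since $s$ and $U$ are arbitrary, (K) completes the proof. ∎

*Remark on the constant.* Formula (1) differs from the expression printed in [MY1, §6], whose radial density is not even, as the symmetry $z\mapsto1/z$ requires. The theorem there asserts only that a positive constant exists. As a check on (10), the Gaussian entire function has $D_2=1$ and $D_3=2$. For $U=[0,a]$, (10) then gives $a^4/(8\pi)$, in agreement with [FY, Theorem 2].

## 7. Finite variance suffices

Now assume only that $\mathbb E\xi_0=0$ and $\mathbb E\xi_0^2=1$. Higher moments entered only through (4). Let
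$$\mathcal G_d=\{\xi_k^2\le k+d\text{ for all }k\ge0\}.$$
These events increase with $d$, and $\mathbb P(\mathcal G_d^c)\le\sum_{k\ge d}\mathbb P(\xi_0^2>k)\to0$. Write $\mathcal G_d=\mathcal G_{d,0}\cap\mathcal G_{d,1}$, according to the colour of $k$.

The variable $\xi_k\mathbf 1_{\{\xi_k^2\le k+d\}}$ has mean at most $d^{-1/2}$ in modulus. For $p\ge2$, its $p$th absolute moment is at most $(k+d)^{p/2-1}$. Thus Jensen's inequality, (R) and (3) give
$$\mathbb E[M_\sigma^p\mathbf 1_{\mathcal G_{d,\sigma}}]\le C_p.$$
Keeping the indicator of $\mathcal G_{d,\sigma}$ in the $\sigma$th term of (5) proves Lemma 5 with $\mathcal S\cap\mathcal G_d$ in place of $\mathcal S$.

All scales in the proof of Proposition 6 satisfy $d\ge d_0$. That proof therefore acquires the single additional error $\mathbb P(\mathcal G_{d_0}^c)$, which vanishes as $d_0\to\infty$. So Proposition 6 still holds.

Finally, let $\mathbb P'=\mathbb P(\,\cdot\mid\mathcal G_n)$. We have just seen that Lemma 5(1) holds under $\mathbb P'$ in the edge setting. Lemma 7 also holds under $\mathbb P'$. To see this, condition on one colour and use the bound on $q$ from the proof of Lemma 5(1), with $a=\delta^2$ and $b=\delta$. For each fixed $R$ this gives
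$$\mathbb P(|J|\le R,\ \mathcal G_n^c)\le C_R\,\delta^{6m}\sum_\sigma\mathbb P(\mathcal G_{n,\sigma}^c)=o(\delta^{6m}).$$

These two lemmas are the only probabilistic inputs to Lemma 8 and to the moment computation. Hence $N$ converges to $\mathrm{Poisson}(\lambda_K)$ under $\mathbb P'$. Since $\mathbb P(\mathcal G_n)\to1$, it does so under $\mathbb P$ as well. Theorem 1 follows as before from (9), Proposition 6 and (K). ∎
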